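# Dynamic facilitation outruns hopping in the dense Mari-Kurchan glass-former

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the equilibrium Brownian dynamics of the Mari-Kurchan model with a smooth bounded repulsion, in any dimension $d\ge2$ and at large density $\rho$. We prove that the structural relaxation time obeys $\ln\tau_\alpha=E\rho-(\sigma+o(1))\sqrt{\rho\ln\rho}$, with explicit constants $E$ and $\sigma$. Single particle hopping gives the first term, and the second is due entirely to dynamic facilitation. The whole system relaxes when only a fraction $\rho^{-1/2+o(1)}$ of the particles could have escaped from a frozen environment. These rare particles produce an excess wing, whose shape we determine. The $\alpha$-relaxation itself spans at most $O(\ln\ln\tau_\alpha)$ decades. As a consequence the grand-canonical four-point susceptibility, averaged over a narrow density window, diverges at least as $\ln\tau_\alpha/(\ln\ln\tau_\alpha)^2$.

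## I. Introduction

Relaxation in a supercooled liquid is slow and heterogeneous: some particles leave their cages long before others [1]. In one view, each particle crosses its own barrier, and correlation functions reflect the distribution of these barriers. In the dynamic facilitation picture [2], early motion instead helps the remaining particles to move. The two mechanisms are hard to separate in realistic models [3].

The idea that fast regions cut off the slow side of a barrier distribution goes back at least to Xia and Wolynes [4]. It was later used to explain the excess wings seen in simulations [5], and it underlies facilitated trap and elastoplastic models [6,7]. In those models the coupling between relaxation events is postulated. Rigorous results on facilitation mostly concern kinetically constrained and plaquette models on lattices [8,9].

The Mari-Kurchan (MK) model [10] is an off-lattice system in which random shifts remove all non-trivial structure. For hard spheres, Charbonneau *et al.* [11] found that early hopping events are reproduced when the neighbors are forbidden to hop. They concluded that facilitation is weak, especially at high density. Nishikawa, Ikeda and Berthier [12] then simulated soft disks and observed an excess wing and a growing four-point susceptibility. They attributed the relaxation to facilitation, because the other candidate mechanisms are absent. Hopping has recently been included in the replica theory of high-dimensional spheres [13], but that theory is static. We are not aware of a derivation of facilitation from the equations of motion of the MK model.

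Here we give one, in the limit where each particle has many neighbors. We compare the true dynamics with a *hopping dynamics*, in which one particle moves and all others are frozen. The two agree, on a logarithmic scale, until the mobile fraction reaches about $\rho^{-1/2}$. Beyond that point the mobile particles release all the others. Thus hopping controls the wing, as suggested by Ref. [11], and facilitation controls the $\alpha$-relaxation, as argued in Ref. [12].

Our setting is not that of the simulations in Ref. [12], which use a diverging core, inertial dynamics, and cooling at fixed density. We treat bounded potentials, overdamped dynamics, and compression at fixed temperature.

Section II defines the model and our tools, and Sec. III states the results. Section IV analyses escape and confinement of one particle. Section V proves facilitation and bounds the susceptibility, and Sec. VI concludes.

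## II. Model and methods

### A. Model

We place $N$ particles on a torus $\Lambda$ of side $L$ and volume $|\Lambda|=L^d$, with $d\ge2$ and $\rho=N/|\Lambda|$. The energy, in units of the temperature, and the dynamics are

$$H=\sum_{i<j}v(y_{ij}),\qquad y_{ij}=x_i-x_j-A_{ij},\qquad \dot x_i=-\nabla_iH+\sqrt2\,\zeta_i(t).\tag{1}$$

Here $A_{ji}=-A_{ij}$, and the $\zeta_i$ are independent unit white noises. The potential $v\not\equiv0$ is smooth, radial, non-negative and supported in the unit ball. We set

$$m=1-e^{-v},\quad I=\!\int\! v,\quad b=\!\int\! m,\quad E=\!\int\! vm,\quad \sigma^2=\!\int\! v^2e^{-v},\quad \xi=\sqrt{\rho\ln\rho}.\tag{2}$$

As in Refs. [11,12], initial states are planted. The $x_i$ are independent and uniform. Independently of them, the $y_{ij}$ with $i<j$ are independent with density $e^{-v}/(|\Lambda|-b)$. Given $A$, the positions then follow the Boltzmann law, so the dynamics is stationary and reversible. Brackets denote the average over planted states and noise. The semigroup is $P_t$, and the Dirichlet form is $\mathcal D(G)=\langle\sum_i|\nabla_iG|^2\rangle$, with gradients taken at fixed $A$.

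The limit $L\to\infty$ is always taken first. Our statements hold for large $\rho$ and $L\ge L_0(\rho)$, with $L_0$ bounded on bounded ranges of $\rho$. The symbol $o(1)$ refers to $\rho\to\infty$. The symbols $o_L(1)$ and $N^{o(1)}$ refer to $L\to\infty$, uniformly for bounded $\rho$ and $t$. The positive constants $c$ and $K$ do not depend on $\rho$, $L$ or $t$.

With $\Delta_i(t)$ the displacement on the torus and $\ell>0$ fixed, we define

$$C(t)=\frac1N\sum_i\mathbf 1\{|\Delta_i(t)|\le\ell\},\quad F_s(k,t)=\langle e^{ik\cdot\Delta_i(t)}\rangle,\quad \varepsilon(t)=\langle\min(|\Delta_i(t)|^2,1)\rangle .\tag{3}$$

We call $\varepsilon$ the mobility. Both $1-\langle C\rangle$ and $1-F_s$ are at most $K\varepsilon$. The time $\tau_\alpha$ is the first time at which $\langle C\rangle=1/e$.

We say that the system is *relaxed* at time $t$ if $F_s(k,t)=o(1)$, uniformly for $|k|$ in any compact subset of $(0,\infty)$. This implies $\langle C(t)\rangle=o(1)$. Indeed, one can bound the step function by a smooth compactly supported function and expand it in Fourier series.

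### B. Cavity representation

We tag a particle, with position $x$, and label the others $j=1,\dots,n=N-1$. The tagged particle sees the potential

$$U(u)=\sum_jv(u-z_j),\qquad z_j=x_j+A_{0j}.$$

In the hopping dynamics only $x$ moves. This dynamics is also reversible, with Dirichlet form $\mathcal D_0(G)=\langle|\nabla_xG|^2\rangle\le\mathcal D(G)$.

The cavity state $Y$ consists of the positions and mutual shifts of the other $n$ particles. Primes refer to their dynamics with the tagged particle removed: $P'_t$ is the semigroup, $\mathcal L'$ the generator and $\nabla'$ the gradient.

Let $Q$ be the measure under which $Y$ is planted and $x,z_1,\dots,z_n$ are independent and uniform. We write $Q[\cdot]$ for its expectation. The planted law is $W_0Q$, where

$$W_0=e^{-U(x)}/Z,\qquad Z=(1-b/|\Lambda|)^n=e^{-\rho b}+o_L(1).$$

In particular, the $z_j$ are independent given $x$ and $Y$.

Fix a time $t$, and let $\mu_j$ be the law of $\Delta_j(t)$ for the cavity dynamics started from $Y$. We split each pair potential into a slow and a fast part:

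$$v_j(y)=\int v(y-\delta)\,\mu_j(d\delta),\qquad \psi_j=v-v_j,\qquad S(u)=\sum_jv_j(u-z_j)=P'_tU(u).\tag{4}$$

Note that $0\le v_j\le\max v$ and $\int\psi_j=0$.

### C. Large-volume estimates

**Lemma 1.** (i) Let $\mathcal J$ be the noise average of $\sup_{s\le t}\max_i\sum_j|\partial x_j(s)/\partial x_i(0)|$. Each moment of $\mathcal J$ is $N^{o(1)}$.

(ii) Let $g$ be bounded and Lipschitz. Removing one particle changes $\langle g(\Delta_i(t))\rangle$ by at most $N^{-1+o(1)}$. The noise average of $N^{-1}\sum_jg(\Delta_j(t))$ has variance at most $N^{-1+o(1)}$ over initial states.

*Proof.* Let $D$ be one plus the largest number of particles within range of one particle. Each such number is binomial with bounded mean. Hence $\langle e^{\lambda D}\rangle\le K(q,\lambda,\rho)N^{1/q}$ for all $q\ge1$. Stationarity and Jensen's inequality then give $\langle\exp(\lambda\int_0^tD\,ds)\rangle\le N^{o(1)}$ for each $\lambda$.

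Between two configurations, the force is Lipschitz in the $\ell^1$ norm with constant $K(D+\tilde D)$. Gronwall's lemma gives (i).

For (ii), we drive two stationary systems with the same noise. Removing a particle changes the force by at most $KD$ in $\ell^1$. The trajectories thus stay within $N^{o(1)}$ in mean $\ell^1$ distance, and exchangeability gives the first claim.

The noise average in the second claim depends only on the independent variables $y_{ij}$. Resampling one of them adds a bounded force on two particles. This force acts only while the pair is within range in one of the two systems, which has probability $O(1/N)$ at each time. By the Gronwall and Hölder inequalities, the mean square $\ell^1$ distance is at most $N^{-1+o(1)}$. The Efron-Stein inequality [14] bounds the variance by $N^2\cdot N^{-2}\cdot N^{-1+o(1)}$. ∎

Let $\bar\mu=n^{-1}\sum_j\mu_j$, and let $\chi$ be a smooth radial cutoff equal to one near the origin. We call $Y$ *typical* if

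$$\Big|\int\min(|\delta|^2,1)\,d\bar\mu-\varepsilon(t)\Big|\le\frac1\rho,\qquad\Big|\int\delta\,\chi(\delta)\,d\bar\mu\Big|\le\frac1\rho .$$

By Lemma 1 and reflection symmetry, $Y$ is atypical with probability at most $N^{-1+o(1)}$. Write $\varepsilon=\varepsilon(t)$ and $\tilde\varepsilon=\varepsilon+1/\rho$. For typical $Y$, all $u$, and derivatives of order $|\alpha|\le d+1$,

$$\frac1{|\Lambda|}\sum_j\int|\partial^\alpha\psi_j|^2\le K\rho\tilde\varepsilon,\qquad \frac1{|\Lambda|}\Big|\sum_j\int m(y+u)\,\partial^\alpha\psi_j(y)\,dy\Big|\le K\rho\tilde\varepsilon,\tag{5}$$

$$\frac1{|\Lambda|}\sum_j\int v\psi_j\ge c\rho\,(\varepsilon-1/\rho).\tag{6}$$

The first bound follows from Jensen's inequality, and the second from a Taylor expansion to second order in $\delta$. For Eq. (6), we use $\int v\psi_j=\frac12\int\|v-v(\cdot-\delta)\|_2^2\,d\mu_j$, whose integrand is at least $c\min(|\delta|^2,1)$.

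Let $h$ be smooth with compact support, and put $h_j=h(u-z_j)$. For $s\le t$ and each particle $i$, the chain rule gives

$$|\nabla_iP'_sh_j|\le K\mathcal J,\qquad \sum_j\int|\nabla_iP'_sh_j|\,dz_j\le K\mathcal J,\tag{7}$$

where $\mathcal J$ refers to the cavity system.

Finally, in a region that stays bounded as $L\to\infty$, the points $z_j$ are within $o_L(1)$ of a Poisson process in total variation. For a Poisson process of intensity at most $\rho$, on a ball of radius $r$,

$$\Pr\big(\|U-\text{mean}\|_{C^1}>\lambda\sqrt\rho\big)\le K_re^{-c\lambda^2},\qquad 0<\lambda\le\sqrt\rho,\tag{8}$$

with $c$ independent of $r$. To see this, cover the ball by unit balls and use the Sobolev inequality $\|\cdot\|_{C^1}\le K\|\cdot\|_{H^{d+1}}$. The Minkowski and Bernstein inequalities bound the $L^q$ norm of the right side by $K(\sqrt{q\rho}+q)$, which gives Eq. (8).

## III. Time correlation functions

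### A. Relaxation times

In the Poisson limit, the mean potential around the tagged particle is a well:

$$\langle U(x+u)-U(x)\rangle=\rho\,w(u),\qquad w(u)=\int e^{-v(y)}[v(y+u)-v(y)]\,dy .$$

We have $w=E$ for $|u|\ge2$. Moreover $w(u)\ge c\min(|u|^2,1)$. Indeed $w$ is the relative entropy between the distinct intensities $e^{-v}$ and $e^{-v(\cdot+u)}$, and its Hessian at the origin is $\int e^{-v}\nabla v\otimes\nabla v>0$.

The bottom of the well, $U(x)$, fluctuates with variance $\rho\sigma^2$. This suggests the time scales

$$t_a=\exp(\rho E-a\sigma\xi).$$

**Theorem 1.** Fix $a$.

(a) For the hopping dynamics, $1-\langle C(t_a)\rangle=\rho^{-a^2/2+o(1)}$ if $0<a\le\sqrt2$. If $a<0$, the system is relaxed at all $t\ge t_a$.

(b) For the true dynamics, $1-\langle C(t_a)\rangle=\rho^{-a^2/2+o(1)}$ if $1<a\le\sqrt2$. If $a<1$, the system is relaxed at all $t\ge t_a$.

In both cases the upper bound on $1-\langle C\rangle$ extends to all $t\le t_a$, and the lower bound to all $t\ge t_a$.

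The relaxation times of the two dynamics are therefore

$$\ln\tau_{\rm hop}=\rho E+o(\xi),\qquad \ln\tau_\alpha=\rho E-(\sigma+o(1))\sqrt{\rho\ln\rho}.\tag{9}$$

At time $\tau_\alpha$, the hopping dynamics has moved only a fraction $\rho^{-1/2+o(1)}$ of the particles.

### B. Width of the relaxation and excess wing

The second result is a quantitative form of facilitation.

**Theorem 2.** There is a constant $K_0$, depending only on $v$ and $d$, with the following property for the true dynamics. If $\varepsilon(t)\ge K_0\sqrt{\ln\rho/\rho}$, then the system is relaxed at all times

$$t'\ge t\,\rho^{K_0/\varepsilon(t)}.\tag{10}$$

The decay of $\langle C\rangle$ between any two fixed levels in $(0,1)$ thus takes an interval $O(\ln\rho)=O(\ln\ln\tau_\alpha)$ in $\ln t$. By Theorem 1(a), the hopping dynamics has no such property.

Before the $\alpha$-relaxation, at $t=t_a$ with $1<a\le\sqrt2$, Theorem 1(b) reads

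$$\ln[1-\langle C(t)\rangle]=-(1+o(1))\frac{(\rho E-\ln t)^2}{2\sigma^2\rho}.\tag{11}$$

Across this range, the mean slope in a log-log plot is of order $\sqrt{\ln\rho/\rho}$, which is small and vanishes with density.

This signal is in excess of the main relaxation. By Theorem 2, a stretched exponential fitted at $\langle C\rangle=3/4$ and $1/4$ has exponent $\beta\ge c/\ln\rho$. At $t_a$ the fit gives $1-\langle C\rangle\le e^{-c\xi/\ln\rho}$, far below Eq. (11). These are the two features of the wing reported in Ref. [12].

## IV. Single particle dynamics

### A. Escape from a modified cage

We first consider initial states whose obstacles are drawn with modified weights. Let $p_j:\Lambda\to[c,1]$ be functions that may depend on $Y$. We assume

$$b_j=\int(1-p_j)\le K,\qquad \sum_{u\in\mathcal G}[1-p_j(u)]\le K\tag{12}$$

for every set $\mathcal G$ whose points are at least $4$ apart. Define

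$$W(u)=\prod_j\frac{p_j(u-z_j)}{1-b_j/|\Lambda|},\qquad \mathcal B[p]=\rho(I-b)+\frac1{|\Lambda|}\sum_j\int(p_j\ln p_j-p_j+1).\tag{13}$$

The quantity $\mathcal B[p]$ is an effective barrier. Equilibrium corresponds to $p_j=e^{-v}$, for which $\mathcal B[p]=\rho E+o_L(1)$.

**Lemma 2.** Fix $\eta>0$. Suppose that $\mathcal B[p]\le B\le K\rho$ with probability $1-o_L(1)$. Start either dynamics from the law $W(x)Q$. Then the tagged particle is relaxed at all $t'\ge e^{B+3\eta\xi}$.

*Proof.* Put $f=e^{ik\cdot x}$ and $G=P_{t'}f$. Then $|G|\le1$, and $\mathcal D_0(G)\le1/t'$ by the spectral theorem. We must show that $Q[W\bar fG]=o(1)$. We write $G(u)$ for the value of $G$ with the tagged particle moved to $u$.

Under $W(x)Q$ and given $Y$, the variable $\ln W(x)$ is a sum of independent terms. Its mean is $\mathcal B[p]-\rho(I-b)+o_L(1)$ and its variance is at most $K\rho$. With probability $1-o(1)$, therefore,

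$$W(x)\le\Omega:=e^{B-\rho(I-b)+\eta\xi}.$$

*Step 1: a percolating grid.* In a plane through $x$, take a square grid with one axis along $k$. Choose its spacing $s_0\in[4,K]$ such that $|k|s_0$ is an odd multiple of $\pi$. Then $f$ alternates in sign from column to column. We work in a box of $R\times R$ sites, where $R$ is the even integer nearest to $\rho\sqrt\Omega$. Thus $\ln R\le K\rho$.

Call a site *open* if $U\le\rho I+\eta\xi$ along its four edges. By Eq. (8), a site is closed under $Q$ with probability at most $K\rho^{-c\eta^2}=o(1)$. In the Poisson limit, sites at least three steps apart are independent.

Let $M=\lceil\rho^2\rceil$, and enlarge the box by $10M$ on each side. We use the Peierls argument and planar duality [15], with diagonal steps allowed for closed paths. With $Q$-probability $1-KR^2e^{-cM}-o_L(1)=1-o(1)$, the enlarged box contains no closed path of $M$ sites. We call this the good event.

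Call a site *connected* if an open path joins it to sup-distance $4M$. Since $p_j\le1$, the obstacles under $W(u)Q$ are dominated by a Poisson process of intensity $\rho$, up to $o_L(1)$. Removing obstacles only opens sites. The Peierls argument therefore shows that $u$ is connected with $W(u)Q$-probability $1-o(1)$.

*Step 2: $G$ is nearly constant.* Take a coarse lattice of spacing $2M$. On the good event, each coarse site is surrounded by an open circuit at sup-distance between $2M$ and $3M$. The circuits of neighboring coarse sites enclose a common point and are not nested, so they intersect. Each connected site is joined to the circuit of the nearest coarse site.

Assign to each coarse site the value of $G$ at one point of its circuit. Neighboring values are linked by an open path of at most $KM^2$ edges. The same holds for a connected site and its coarse site. The effective resistance between two sites of the coarse box is at most $K\ln R$ [16]. The oscillation of $G$ over the connected sites of the box thus obeys

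$$\mathrm{osc}^2\le KM^2\ln R\sum_{\text{open }e}|\nabla_eG|^2 .$$

Here $\nabla_eG$ is the increment along an edge $e$ with open endpoints in the enlarged box. On such an edge, $|\nabla_eG|^2\le Ke^{\rho I+\eta\xi}\int_ee^{-U}|\nabla_xG|^2$. Since $x$ is uniform under $Q$,

$$Q[\mathrm{osc}^2;\text{good}]\le KM^2R^2\ln R\;e^{\rho(I-b)+\eta\xi}\,\mathcal D_0(G)\le K\rho^7e^{B+2\eta\xi}/t'=o(1).\tag{14}$$

*Step 3: the phases cancel.* Let $\tilde W(u)=W(u)$ if $u$ is connected and $W(u)\le\Omega$, and let $\tilde W(u)=0$ otherwise. Then $Q[\tilde W]=1-o(1)$ and $Q[\tilde W^2]\le\Omega$.

Integrating over the $z_j$ at fixed $Y$ gives

$$Q[W(u)W(u')\,|\,Y]\le e^{\gamma(u-u')},\qquad\gamma(u)=\frac2{|\Lambda|}\sum_j\int[1-p_j(y)][1-p_j(y+u)]\,dy .$$

By Eq. (12), the sum of $\gamma(u-u')$ over the sites $u'$ is at most $K\rho$. For each $u$, therefore, $\gamma\le\rho^{-1/2}$ at all but $K\rho^{3/2}$ sites. For the exceptional pairs we use $\tilde W(u)\tilde W(u')\le\Omega W(u)$.

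Let $W_\pm$ be the averages of $\tilde W$ over the even and the odd columns. We obtain

$$Q[W_\pm^2]\le e^{\rho^{-1/2}}+K\rho^{3/2}\Omega/R^2=1+o(1).$$

Their means tend to one, so $W_\pm\to1$ in $L^2(Q)$.

By translation invariance, $Q[W\bar fG]$ equals its average over the sites of the box. Replacing $W$ by $\tilde W$ costs $o(1)$, and so does restricting to the good event. By Eq. (14), we may then replace $G(u)$ by its value at one connected site, again at a cost $o(1)$. What remains is at most $\frac12Q[|W_+-W_-|]=o(1)$. ∎

Taking $p_j=e^{-v}$ shows that both dynamics are relaxed at all $t\ge t_a$ when $a<0$. Shallow cages empty earlier.

**Proposition 1.** For either dynamics, $a>0$ and $t\ge t_a$, we have $1-\langle C(t)\rangle\ge\rho^{-a^2/2-o(1)}$.

*Proof.* Take $p_j=e^{-(1-\theta)v}$, with $\theta=a'\xi/(\sigma\rho)$ and $a'=a+4\eta/\sigma$. Expanding in $\theta$ gives

$$\mathcal B[p]=\rho E-\rho\theta\sigma^2+O(\rho\theta^2)\le\ln t_a-3\eta\xi .$$

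By Lemma 2, $|\Delta(t)|>\ell$ with $WQ$-probability $1-o(1)$.

Under the same law, $\ln(W/W_0)$ has mean $\frac12a'^2\ln\rho+o(1)$ and variance $O(\ln\rho)$. Hence $W/W_0\le\rho^{a'^2/2+\eta}$ with probability $1-o(1)$. The equilibrium probability that $|\Delta(t)|>\ell$ is thus at least $\frac12\rho^{-a'^2/2-\eta}$, and $\eta$ is arbitrary. ∎

### B. Confinement

We now show that a mobile fraction below $\rho^{-1/2}$ cannot open typical cages.

**Proposition 2.** Let $a>0$ for the hopping dynamics, or $a>1$ for the true dynamics. Then $\varepsilon(t)\le\rho^{-\min(a^2/2,\,1)+o(1)}$ for all $t\le t_a$.

*Proof.* Fix a small $\eta>0$, and now set $a'=a-7\eta/\sigma$. For the true dynamics, assume provisionally that $\varepsilon(t)\le\rho^{-1/2}$, and define $S$ by Eq. (4). For the hopping dynamics, take $S=U$ and $\psi_j=0$, so that (iv) and (v) below are automatic. We write $U_s$ and $S_s$ for these fields at time $s$.

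We list seven events and bound their failure probabilities, omitting terms $o_L(1)$.

(i) *The cage is not too shallow:* $U_0(x(0))\le\rho(I-E)+a'\sigma\xi$.

The mean of $U_0(x(0))$ is $\rho(I-E)$. The Chernoff bound with parameter $a'\xi/(\sigma\rho)$ gives a failure probability at most $2\rho^{-a'^2/2}$.

(ii) *It has a wall:* $U_0\ge\rho I-\eta\xi$ on at least one of the spheres of radius $4,8,\dots,r$ about $x(0)$.

These spheres see disjoint sets of obstacles, each of intensity $\rho$. By Eq. (8), all of them fail with probability at most $K_r\rho^{-c\eta^2r/4}$. We fix $r$ large enough that this is below $1/\rho$.

(iii) *It has the typical shape.* For $s=0,t$ and $|u|\le2r+2$,

$$U_s(x(s)+u)-U_s(x(s))\ge\rho\,w(u)-K\xi|u|,\qquad|\nabla U_s(x(s)+u)|\le K\rho .$$

By Eq. (8), this fails with probability at most $1/\rho$ if $K$ is large.

(iv) *The fast part is small.* For $s=0,t$, we have $\|U_s-S_s\|_{C^1}\le\eta\xi$ on the ball of radius $2r+2$ about $x(s)$.

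Given $x$ and a typical $Y$, the field $U-S=\sum_j\psi_j(\cdot-z_j)$ is a sum of independent terms. By Eq. (5) and $\int\psi_j=0$, its derivatives have means $O(\rho\tilde\varepsilon)=o(\xi)$ and variances $O(\rho\tilde\varepsilon)$. The Sobolev and Chebyshev inequalities bound the failure probability by $K\rho\tilde\varepsilon/\xi^2=K\tilde\varepsilon/\ln\rho$.

(v) *The slow part stays put.* On the ball of radius $r+1$ about $x(0)$, we have $\|S_s-S_0\|_{C^1}\le\eta\xi$ for all $s\le t$, until the particle leaves that ball.

We use the Lyons-Zheng inequality [17]. For a stationary reversible diffusion and smooth $g$, it states that

$$\Big\langle\sup_{s\le t}|g(X_s)-g(X_0)|^2\Big\rangle\le Kt\,\mathcal D(g).\tag{15}$$

Take $g=\partial^\alpha S(u)=\sum_jP'_th_j$, with $h=\partial^\alpha v$ and $u$ fixed. This function does not depend on $x$.

Given $x$ and $Y$, the vectors $\nabla'P'_th_j$ are independent. By Eq. (7), the squared norm of the sum of their means is at most $n(K\mathcal J/|\Lambda|)^2$, whose average is $o_L(1)$. For their second moments we use the spectral theorem, with $\lambda e^{-2\lambda t}\le(1-e^{-\lambda t})/t$:

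$$t\sum_jQ[|\nabla'P'_th_j|^2]\le\sum_jQ[h_j(1-P'_t)h_j]\le K\rho\tilde\varepsilon .$$

The planted density of $z_j$ is at most $2/|\Lambda|$. Hence $t\langle|\nabla'g|^2\,|\,x\rangle\le K\rho\tilde\varepsilon$, uniformly in $x$ and $u$.

It remains to localize the ball. Translating $x$ and all the $A_{0j}$ together is a symmetry, so we may take $x(0)$ uniform in the unit ball. Add a smooth external potential $\Psi(x)$ that vanishes for $|x|\le r+2$ and satisfies $\int e^{-\Psi}\le K$. This leaves the dynamics unchanged until the exit time.

The new equilibrium law differs only in the marginal of $x$, and our initial law has a density at most $K$ with respect to it. Apply Eq. (15) to the new process, integrate over $|u|\le r+2$, and use the Sobolev inequality. The failure probability is again at most $K\tilde\varepsilon/\ln\rho$.

(vi) *The path has no large steps.* Divide time into intervals of length $\rho^{-4}$. In each interval that meets $[0,t]$, the particle stays within $1/\rho$ of its starting point.

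In one interval, the noise contributes more than $1/(2\rho)$ with probability at most $e^{-c\rho^2}$. The same holds for the drift, by Jensen's inequality and $\langle e^{|\nabla U(x)|}\rangle\le e^{K\rho}$. There are only $e^{O(\rho)}$ intervals, so this event fails with probability at most $1/\rho$.

(vii) *The particle is never high above a nearby point.* At the start $s\le t$ of each interval, and for all $u$ in a fixed $1/\rho$-net of the ball $|u|\le r+1$,

$$S_s(x(s))-S_s(x(s)+u)<\ln t_a+\eta\xi .$$

Put $D_j(y)=\psi_j(y+u)-\psi_j(y)$. For typical $Y$,

$$\langle e^{S(x)-S(x+u)}\,|\,x,Y\rangle=\prod_j\int\frac{e^{-v(y+u)}e^{D_j(y)}}{|\Lambda|-b}\,dy\le e^{K\rho\tilde\varepsilon}\le e^{K\sqrt\rho}.$$

Here we used $e^{D_j}\le1+D_j+KD_j^2$, $\int D_j=0$ and Eq. (5). Markov's inequality and a union bound give a failure probability at most $K\rho^{d+4}e^{K\sqrt\rho-\eta\xi}\le1/\rho$.

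Suppose now that all seven events occur, and that the particle reaches distance $r$ by time $t$. It must have met the wall of (ii). By (vi), at the start $s$ of some interval it is within $1/\rho$ of the wall, and it has not yet left the ball of (v).

Choose $u$ in the net with $x(s)+u$ within $1/\rho$ of $x(0)$. By (iv) and (v), $S_s$ is within $2\eta\xi$ of $U_0$ at both points. Using (i)–(iii), we find

$$S_s(x(s))-S_s(x(s)+u)\ge\rho E-a'\sigma\xi-5\eta\xi-K=\ln t_a+2\eta\xi-K .$$

This contradicts (vii). Hence $\Delta=x(t)-x(0)$ satisfies $|\Delta|\le r$.

By (iv) and (v), $\|U_t-U_0\|_{C^1}\le3\eta\xi$ on the ball of radius $r$ about $x(0)$. Add the inequalities (iii) for $(s,u)=(0,\Delta)$ and $(t,-\Delta)$. The left side is the increment of $U_0-U_t$ between $x(0)$ and $x(t)$, which is at most $3\eta\xi|\Delta|$. Thus $\rho\min(|\Delta|^2,1)\le K\xi|\Delta|$. Since $|\Delta|\le r$, this forces $|\Delta|^2\le K\ln\rho/\rho$.

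Collecting the failure probabilities, we obtain

$$\varepsilon(t)\le\frac{K\ln\rho}{\rho}+2\rho^{-a'^2/2}+\frac{K\varepsilon(t)}{\ln\rho}.\tag{16}$$

The last term is absorbed on the left. For the hopping dynamics this finishes the proof, since $\eta$ is arbitrary.

For the true dynamics, take $\eta$ small enough that $a'>1$. Then Eq. (16) improves the assumption $\varepsilon(t)\le\rho^{-1/2}$ to $\varepsilon(t)\le\frac12\rho^{-1/2}$. The function $\varepsilon$ is continuous and $\varepsilon(0)=0$, so the assumption holds for all $t\le t_a$. ∎

Theorem 1 is now proved, except for the relaxation of the true dynamics when $0\le a<1$.

## V. Collective dynamics

### A. Facilitation

The idea is to make a cage shallower using only the fast parts $\psi_j$. The particle escapes from the modified cage by Lemma 2. The neighbors themselves erase the modification, so the modified and the equilibrium states have almost the same fate.

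*Proof of Theorem 2.* By Proposition 2, the hypothesis implies $t>t_{\sqrt2}$. We may also assume $t\le t_{-1}$, since otherwise the system is already relaxed. Define

$$p_j=e^{-v}+\theta\psi_j,\qquad 0\le\theta\le\theta_*=\frac{K_1\xi}{\rho\varepsilon},\tag{17}$$

with $K_1$ fixed below, and let $W_\theta$ be given by Eq. (13). Since $\theta_*\le K_1/K_0$, we can make $\theta_*$ as small as we wish by increasing $K_0$.

For small $\theta$ we have $c\le p_j\le1$, because $m\ge ve^{-v}$. Also $b_j=b$ and $1-p_j\le m+\theta v_j$. As $v_j$ is an average of translates of $v$, Eq. (12) holds.

The derivative of $p\ln p-p+1$ at $p=e^{-v}$ is $-v$. For typical $Y$, Eqs. (5) and (6) therefore give

$$\mathcal B[p]\le\rho E-c\theta\rho\varepsilon+K\theta^2\rho\varepsilon\le\rho E-c'\theta\rho\varepsilon .$$

We choose $K_1=2\sigma/c'$. At $\theta=\theta_*$, Lemma 2 then applies with $B=\rho E-2\sigma\xi$ and $\eta=\sigma/6$, for every $t'\ge t$.

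Put $G=P_{t'}f$ and $\mathcal A(\theta)=Q[W_\theta\bar fG]$. We have shown that $\mathcal A(\theta_*)=o(1)$, while $\mathcal A(0)=F_s(k,t')$. It remains to bound $\mathcal A'(\theta)$.

The key identity is

$$\psi_j(x-z_j)=-\mathcal L'\Phi_j,\qquad\Phi_j=\int_0^tP'_s\,v(x-z_j)\,ds .$$

The generator $\mathcal L'$ is symmetric under $Q$. Integrating by parts, with $p_j$ evaluated at $x-z_j$, we get

$$\mathcal A'(\theta)=Q[W_\theta\bar f\,J\cdot\nabla'G]+\sum_{j\ne l}Q\Big[W_\theta\bar fG\,\frac{\nabla'\Phi_j\cdot\nabla'p_l}{p_jp_l}\Big],\qquad J=\sum_j\frac{\nabla'\Phi_j}{p_j}.\tag{18}$$

In the double sum, take absolute values and integrate out all obstacles except $z_j$ and $z_l$. By Eq. (7), the result is at most $Knt\langle\mathcal J^2\rangle/|\Lambda|^2=o_L(1)$.

By the Cauchy-Schwarz inequality, the first term of Eq. (18) is at most $\mathcal D(G)^{1/2}\,Q[W_\theta^2|J|^2/W_0]^{1/2}$. Given $x$ and $Y$, the weight $W_\theta^2/W_0$ factorizes over the $z_j$. Its total mass is

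$$\prod_j\Big(1+\frac{\theta^2}{|\Lambda|-b}\int e^v\psi_j^2\Big).$$

This is at most $e^{K\theta^2\rho\varepsilon}$ for typical $Y$, and at most $e^{K\rho}$ for every $Y$.

Once this weight is normalized, the terms of $J$ are independent and each $z_j$ has density at most $K/|\Lambda|$. By Eq. (7), the squared mean of $J$ is at most $n(Kt\mathcal J/|\Lambda|)^2$, whose average is $o_L(1)$. The variance of $J$ is at most $K\Theta(Y)$, where

$$\Theta=\frac1{|\Lambda|}\sum_j\int|\nabla'\Phi_j|^2dz_j .$$

The spectral theorem, with $(1-e^{-\lambda t})^2/\lambda\le t$, gives

$$\langle\Theta\rangle\le t\sum_jQ[v(x-z_j)^2]\le K\rho t .$$

Equation (7) also gives $\Theta\le K\rho t^2\mathcal J^2$. By Lemma 1, atypical states then contribute only $o_L(1)$.

Finally $\mathcal D(G)\le1/t'$ and $\theta_*^2\rho\varepsilon=K_1^2\ln\rho/\varepsilon$. Integrating over $\theta$, we obtain

$$|F_s(k,t')|\le o(1)+K\sqrt{\rho t/t'}\;\rho^{K_2/\varepsilon},\tag{19}$$

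where $K_2$ depends only on $v$ and $d$. If $K_0\ge2K_2+3$ and Eq. (10) holds, the last term is at most $K/\rho$. ∎

*End of the proof of Theorem 1.* Let $0\le a<a_1<1$. Proposition 1 gives $\varepsilon(t_{a_1})\ge\rho^{-a_1^2/2-o(1)}$, which exceeds the threshold of Theorem 2. The further delay in $\ln t$ is at most

$$K_0\,\rho^{a_1^2/2+o(1)}\ln\rho=o(\xi).$$

The system is therefore relaxed at all $t\ge t_a$. ∎

### B. Four-point dynamic susceptibility

The susceptibility $\chi_4$ depends on the statistical ensemble [18]. We consider the grand-canonical planted ensemble. There $N$ is drawn with the weight of the disorder-averaged partition function,

$$\frac{(e^\mu|\Lambda|)^N}{N!}\,(1-b/|\Lambda|)^{N(N-1)/2},$$

and the state is then planted as before. We parametrize the ensemble by its mean density $\rho'$. Laplace's method gives $\operatorname{Var}N/|\Lambda|\to\rho'/(1+b\rho')$ as $L\to\infty$, so relative density fluctuations are strongly suppressed at large $\rho'$.

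With the normalization of Ref. [12], we set

$$\chi_4(t)=\langle N\rangle\frac{\operatorname{Var}C(t)}{\langle C(t)\rangle(1-\langle C(t)\rangle)},\qquad\chi_4^*=\sup_t\chi_4(t).$$

**Theorem 3.** For the true dynamics,

$$\rho^{-2/3}\int_\rho^{\rho+\rho^{2/3}}\chi_4^*(\rho')\,d\rho'\ge\frac{c\,\rho}{(\ln\rho)^2}.\tag{20}$$

*Proof.* We start from the response bound of Berthier *et al.* [18]. Since $\partial_\mu\langle C\rangle=\operatorname{Cov}(C,N)$ and $d\rho'/d\mu=\operatorname{Var}N/|\Lambda|$, the Cauchy-Schwarz inequality gives

$$\chi_4(t)\ge\rho'\,\frac{\operatorname{Var}N}{|\Lambda|}\,\big(\partial_{\rho'}\langle C(t)\rangle\big)^2\ge\frac{\rho}{2b}\big(\partial_{\rho'}\langle C(t)\rangle\big)^2 .\tag{21}$$

With probability $1-o_L(1)$, $N$ lies within $|\Lambda|^{2/3}$ of its mean. By Lemma 1, the canonical mobilities for all these $N$ agree to within $o_L(1)$, uniformly for $t\le e^{2\rho E}$.

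Let $t_*$ be the first time at which one of them equals $\min(\ell^2,1)/10$. Before $t_*$ we have $\langle C\rangle\ge3/4$. By Theorem 2, $\langle C\rangle\le1/4$ after $\rho^Kt_*$. The times at which $1/4<\langle C\rangle<3/4$ thus lie in an interval of length $K\ln\rho$ in $\ln t$.

Let $\omega(C)=\min(1,\max(0,2C-\frac12))$, and define

$$\lambda(\rho')=\int_0^{2\rho E}\omega\big(\langle C(e^s)\rangle\big)\,ds .$$

Theorem 1 gives $\lambda(\rho')=\rho'E+O(\xi)$. Hence $\lambda$ increases by at least $E\rho^{2/3}/2$ across the density window.

On the other hand, only an interval of length $K\ln\rho$ contributes to its derivative. By Eq. (21),

$$|\lambda'(\rho')|\le K\ln\rho\;\sup_t|\partial_{\rho'}\langle C(t)\rangle|\le K\ln\rho\,\sqrt{\chi_4^*(\rho')/\rho}.$$

Integrating over the window and applying Jensen's inequality gives Eq. (20). ∎

The divergence relies on facilitation. Had the decay kept the width $\sqrt\rho$ of the distribution of cage depths, the same argument would give only a bound of order one.

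## VI. Summary and discussion

We have determined the structural relaxation time of the dense soft MK model beyond its leading activated form, in every dimension $d\ge2$. The Gaussian tail of shallow cages produces an excess wing that single particle hopping describes correctly. Hopping then fails: the true dynamics relaxes faster by a factor $\exp[(\sigma+o(1))\sqrt{\rho\ln\rho}]$, within a narrow range of $\ln t$.

The threshold has a simple interpretation. A mobile fraction $\varepsilon$ controls an amount of order $\rho\varepsilon$ of the depth of each cage. This first competes with the quenched spread of depths, of order $\sqrt\rho$, when $\varepsilon\approx\rho^{-1/2}$. Propositions 1 and 2 and Theorem 2 show that this balance is sharp at the level of exponents. The cutoff assumed in phenomenological models [4,6] thus follows here from a pair potential and Brownian motion.

Several questions remain open.

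- Theorem 3 is a grand-canonical lower bound, averaged over densities. It does not prove the divergence of the fixed-$N$ susceptibility measured in Ref. [12], nor does it decide between logarithmic and power-law growth in $\tau_\alpha$.
- Theorem 2 bounds the width of the $\alpha$-relaxation by $O(\ln\rho)$. Time-temperature superposition would require a bounded width.
- Our proofs use the boundedness of $v$ and the reversibility of Brownian dynamics. Diverging cores and inertia require further work.

The results are asymptotic, so they should not be compared quantitatively with existing data. They do suggest a direct numerical test. One can run the true and the hopping dynamics from the same planted states. The two mobile fractions should track each other in the wing, and separate while they are still small.
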